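# A short proof of the product structure and regularity theorems for totally nonnegative flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and He proved that the totally positive $J$-Richardson cells of a Kac–Moody flag variety have a product structure. They deduced that three families of spaces are regular CW complexes homeomorphic to balls: the closures of these cells, the closed cells of totally nonnegative partial flag varieties, and the links in the totally nonnegative unipotent monoid. We give a short proof in the same generality. The product structure follows from the fact that a real algebraic set is a cycle mod 2. The partial flag variety appears as a link after one node is added to the Dynkin diagram. The proof uses no canonical bases, no subtraction-free parametrizations, no Bruhat atlas and no form of the Poincaré conjecture.

## 1. Introduction

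### 1.1. Notation

Let $G$ be a split real minimal Kac–Moody group whose symmetrizable Cartan matrix is indexed by $I$. Fix a pinning $(T,\,B^\pm=TU^\pm,\,x_i,\,y_i)$. Let $W$ be the Weyl group, with length $\ell$ and Bruhat order $\le$. We work with real points throughout. The spaces below depend only on the Cartan matrix, so we assume that the simple roots are linearly independent, and likewise the simple coroots.

The flag varieties $\mathcal B=G/B^+$ and $\mathcal P_K=G/P_K$, for $K\subset I$, carry the direct limit of the Euclidean topologies of their Schubert varieties. For $u\in W$ put
$$p_u=\dot uB^+\in\mathcal B,\qquad S_u=B^+p_u,\qquad \Omega_u=\dot uU^-p_e .$$
The chart $\Omega_u$ is Zariski open and contains the Schubert cell $S_u$.

For a reduced word $w=s_{i_1}\cdots s_{i_n}$, let $U^-_{w,>0}$ be the set of products $y_{i_1}(t_1)\cdots y_{i_n}(t_n)$ with all $t_k>0$. Let $U^-_{\ge0}$ and $U^+_{\ge 0}$ be the monoids generated by the $y_i(t)$ and by the $x_i(t)$, respectively, with $t\ge0$. Let $\iota$ be the automorphism of $G$ that fixes $T$ and replaces $t$ by $-t$ in all $x_i(t)$ and $y_i(t)$. Put $U^-_{w,<0}=\iota(U^-_{w,>0})$ and $U^-_{\le0}=\iota(U^-_{\ge0})$.

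**Twisted strata.** Fix $J\subset I$. Let $G_J$ be the standard Levi subgroup and $U_J^\pm=U^\pm\cap G_J$. Write $U^\pm=N^\pm\rtimes U_J^\pm$ for the Levi decompositions, and let $\pi:U^-\to U_J^-$ be the projection. Put
$$H^+=U_J^-N^+,\quad H^-=U_J^+N^-,\qquad C_w=H^+p_w,\quad C^v=H^-p_v,\quad R_{v,w}=C^v\cap C_w .$$
The $R_{v,w}$ are the open $J$-Richardson varieties. The $J$-totally nonnegative flag variety and its strata are
$$X=\overline{\{h\,\pi(g)^{-1}g\,p_e:\ h\in U^-_{J,\ge0},\ g\in U^-_{\le0}\}},\qquad Y_{v,w}=X\cap R_{v,w}.$$

Write $w=w_J\,{}^Jw$, where $w_J\in W_J$ and ${}^Jw\in{}^JW$ is minimal in $W_Jw$. Define
$$v\preceq w\iff w_J\le v_Jc^{-1}\ \text{ and }\ c\,{}^Jv\le{}^Jw\ \text{ for some }c\in W_J .$$
Put $\ell_J(w)=\ell({}^Jw)-\ell(w_J)$ and $d(v,w)=\ell_J(w)-\ell_J(v)$. There is a standard isomorphism $c_u:\Omega_u\to C_u\times C^u$, recalled in §3.

**Projected strata.** Let $Q_K=\{(v,w)\in W\times W^K:v\le w\}$. For $(v,w)\in Q_K$, let $\Pi_{v,w}$ be the image of $B^-p_v\cap S_w$ in $\mathcal P_K$. These sets partition $\mathcal P_K$. Put
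$$\mathcal P_{K,\ge0}=\overline{U^-_{\ge0}P_K/P_K},\qquad \Pi^{>0}_{v,w}=\mathcal P_{K,\ge0}\cap\Pi_{v,w}.$$

**Links.** Let $V$ be an irreducible module of regular dominant highest weight, with highest weight vector $\eta$. Fix a Euclidean norm on $V$ for which the weight spaces are orthogonal. The link of the identity in $\overline{U^-_{w,>0}}$ is the subset on which $\|y\eta-\eta\|=1$. It is stratified by its intersections with the $U^-_{u,>0}$, $e<u\le w$.

### 1.2. The theorem

**Main Theorem** (Bao–He [BH, Theorems B, A and D]).

1. *(Cells.) For $v\preceq w$, the set $Y_{v,w}$ is a connected component of $R_{v,w}$ and is homeomorphic to $\mathbb R^{d(v,w)}$. Its closure is $\bigsqcup_{v\preceq v'\preceq w'\preceq w}Y_{v',w'}$.*

2. *(Product structure.) For $v\preceq u\preceq w$ we have $Y_{v,w}\subset\Omega_u$, and $c_u$ restricts to an isomorphism $Y_{v,w}\cong Y_{v,u}\times Y_{u,w}$.*

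3. *(Regularity.) Each of the following stratified spaces is a regular CW complex homeomorphic to a closed ball:*
   - *(a) $\overline{Y_{v,w}}$ for $v\preceq w$, of dimension $d(v,w)$;*
   - *(b) the link of the identity in $\overline{U^-_{w,>0}}$ for $w\ne e$, of dimension $\ell(w)-1$;*
   - *(c) $\overline{\Pi^{>0}_{v,w}}$ for $(v,w)\in Q_K$, of dimension $\ell(w)-\ell(v)$.*

### 1.3. Earlier proofs

In finite type, the cell decomposition and closure relations are due to Rietsch [R1, R2], part 3(b) to Hersh [H], and part 3(c) to Galashin, Karp and Lam [GKL].

To my knowledge, the only earlier proof of the whole theorem is that of [BH]. It uses:

- the Marsh–Rietsch parametrization for Kac–Moody groups [BH2], which rests on canonical bases;
- the Birkhoff–Bruhat atlas [BH1], and a second enlargement of the group;
- the irreducibility of Kac–Moody Richardson varieties;
- a calculus of subtraction-free functions;
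- shellings of the augmented face posets;
- the generalized Poincaré conjecture.

The recent regularity theorems of He and Xie for related spaces [HX1, HX2] build on [BH] and also use the Poincaré conjecture.

### 1.4. What is new

The proof below uses none of the items in this list and no result of [BH]. There are three simplifications.

**The product structure follows from the cell decomposition.** The hard step in [BH] is the inclusion $Y_{v,w}\subset\Omega_u$, from which the cell decomposition is deduced. We reverse the order. Sliding along projective lines shows that each $Y_{v,w}$ is a cell. Then $Y_{v,w}\cap\Omega_u\cong Y_{v,u}\times Y_{u,w}$ is a cell too. Removing a nonempty real algebraic set from a cell never leaves a cell, so nothing was removed.

**Partial flag varieties are links.** After adding one node to the Dynkin diagram, each $\overline{\Pi^{>0}_{v,w}}$ is the link of a vertex in a twisted cell closure (Theorem 8.1). This global statement replaces the atlas. The auxiliary Theorem C of [BH], which concerns that particular atlas, is therefore neither needed nor reproved.

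**Schoenflies replaces Poincaré.** The interiors of our manifolds are Euclidean spaces, so Brown's generalized Schoenflies theorem suffices.

Several ideas are borrowed. The charts come from [KL, KWY], and §§3–4 adapt elementary arguments of [GKL, BH]. The reduction along projective lines follows Rietsch [R1], who used canonical bases where we use connectedness. The use of mod 2 cycles is modelled on Białynicki-Birula and Rosenlicht [BR]. The induction on links follows [FS, GKL, BH]. Lemma 7.1 is known to topologists; compare [Se, Appendix C]. Other constructions that add Dynkin nodes appear in [CD, BH3, HX1].

## 2. Standard facts

**(F1) Orbits** ([BD]; [BH1, §2.3]). The $C_w$ partition $\mathcal B$, and so do the $C^v$. The set $R_{v,w}$ is empty unless $v\preceq w$. Put $H_u^\pm=H^\pm\cap\dot uU^-\dot u^{-1}$. Multiplication and the action on $p_u$ give isomorphisms of ind-varieties
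$$H_u^\pm\times H_u^\mp\cong\dot uU^-\dot u^{-1}\cong\Omega_u,\qquad H_u^+\cong C_u,\qquad H_u^-\cong C^u .$$
For $a\in W_J$ and $b\in{}^JW$, the action gives isomorphisms
$$U_J^-\times S_b\cong C_b,\qquad N^-\times S_a\cong C^a. \tag{2.1}$$

**(F2) The twisted order** ([Dy, §1 and Propositions 2.5, 3.9]; see [BH1, §§2.3, 4] for the conventions). Intervals of $\preceq$ are finite, graded by $\ell_J$, thin and shellable. Hence for $v\prec w$ the order complex of the open interval $(v,w)$ is a sphere of dimension $d(v,w)-2$ [Bj].

For $s=s_i$, one of $u,us$ covers the other. If $u\prec us$, then $\dot ux_i(\mathbb R)\dot u^{-1}\subset H^+$ and $\dot uy_i(\mathbb R)\dot u^{-1}\subset H^-$. The lifting property holds: if $v\prec vs$ and $w\prec ws$, then
$$v\preceq w\iff v\preceq ws\iff vs\preceq ws .$$

**(F3) The nonnegative monoid** ([L1, L2]). We have $U^-_{w,>0}=U^-_{\ge0}\cap B^+\dot wB^+$, and its parametrization by any reduced word is injective. Let $T_{>0}$ be the identity component of $T$. The rank one commutation relations give
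$$U^+_{\ge0}\,U^-_{w,>0}\subset U^-_{w,>0}\,T_{>0}\,U^+_{\ge0}. \tag{2.2}$$

**(F4) Fundamental classes** (Borel–Haefliger [BoH, §3]; see also [BCR, Chapter 11]). Let $Z$ be a nonempty Euclidean-open subset of the real points of an algebraic variety, possibly singular. Then $Z$ has a nonzero fundamental class in the Borel–Moore homology group $H^{BM}_{\dim Z}(Z;\mathbb F_2)$.

**(F5) Brown's theorems** ([Br1, Br2]). The boundary of a topological manifold has a collar. A bicollared $(n-1)$-sphere in $\mathbb R^n$ bounds a closed ball.

**(F6) Order complexes.** A regular CW complex is homeomorphic to the order complex of its face poset [Bj]. For a finite poset $P$, the map $[x,y]\mapsto\frac12(x+y)$ extends linearly to a homeomorphism from the order complex of the poset of closed intervals of $P$ to the order complex of $P$ [Wa].

## 3. Charts and closures

Let $x=np_u\in\Omega_u$ with $n\in\dot uU^-\dot u^{-1}$. Write $n=m_-n_+=m_+n_-$ with $m_\pm,n_\pm\in H_u^\pm$, and set
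$$c_u(x)=(n_+p_u,\ n_-p_u)\in C_u\times C^u .$$
This is a $T$-equivariant isomorphism, because any pair $(n_+,n_-)$ determines $m_\pm$ through $n_+n_-^{-1}=m_-^{-1}m_+$. It sends $x\in C_u$ to $(x,p_u)$ and $x\in C^u$ to $(p_u,x)$. Its first coordinate lies in $H^-x$ and its second in $H^+x$. Hence
$$c_u:\ R_{v,w}\cap\Omega_u\ \cong\ R_{v,u}\times R_{u,w}. \tag{3.1}$$

In particular, $R_{v,w}$ meets $\Omega_u$ only if $v\preceq u\preceq w$. Since $S_u\subset\Omega_u$ and intervals are finite, $R_{v,w}$ lies in a Schubert variety. It is Zariski locally closed there, so it has finitely many connected components. We call the components of the strata $R_{v,w}$ **pieces**. Since $R_{v',w'}\subset\Omega_{v'}\cap\Omega_{w'}$, we also have
$$\overline{R_{v,w}}\subset\bigsqcup_{v\preceq v'\preceq w'\preceq w}R_{v',w'}. \tag{3.2}$$

A one-parameter subgroup of $T_{>0}$ contracts $\Omega_u$ to $p_u$, and pieces are $T_{>0}$-stable. So every piece in $C_u$ or $C^u$ has $p_u$ in its closure. Likewise, a Schubert variety that meets $R_{v,w}$ contains $p_v$ and $p_w$. Hence a Schubert variety meets only finitely many pieces.

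**Lemma 3.1.**

1. *The closure of a finite union of pieces is a finite union of pieces.*
2. *Let $A\subset R_{a,b}$ be a piece contained in $\Omega_u$. Then $c_u(\overline A\cap\Omega_u)=(\overline A\cap C_u)\times(\overline A\cap C^u)$. The first factor has a dense subset contained in $R_{a,u}$, and the second has a dense subset contained in $R_{u,b}$.*

*Proof.* Let $A$ be a finite union of pieces. By (3.1), $c_u(A\cap\Omega_u)$ is a finite union of products $A_k\times A^k$ of pieces $A_k\subset C_u$ and $A^k\subset C^u$. Therefore
$$c_u(\overline A\cap\Omega_u)=\bigcup_k\,(\overline{A_k}\cap C_u)\times(\overline{A^k}\cap C^u).$$
Every factor contains $p_u$, so
$$\overline A\cap C_u=\overline{\textstyle\bigcup_kA_k}\cap C_u,\qquad \overline A\cap C^u=\overline{\textstyle\bigcup_kA^k}\cap C^u .$$
In the situation of (2) there is a single product, and (2) follows.

For (1), we compute $\overline A\cap R_{v,w}$. The first equality with $u=w$ lets us replace $A$ by a finite union of pieces in $C_w$. The second with $u=v$ then lets us replace it by a union of pieces of $R_{v,w}$. Such a union is closed in $R_{v,w}$, so it equals $\overline A\cap R_{v,w}$. Finiteness follows from (3.2). ∎

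## 4. The defining cells

For $a\in W_J$ and $b\in{}^JW$ put
$$D_{a,b}=\{h\,\pi(g)^{-1}g\,p_e:\ h\in U^-_{a,>0},\ g\in U^-_{b,<0}\}.$$
Let $\chi_i:U^-\to\mathbb R$ be the homomorphism given by the Levi projection $U^-\to y_i(\mathbb R)$, and put $\chi=\sum_i\chi_i$. On a product of elements $y_i(t)$, the function $\chi$ is the sum of the parameters.

**Lemma 4.1.** *The set $U^-_{w,>0}$ is a connected component of $U^-\cap B^+\dot wB^+$. If $u\le w$, then $\dot u^{-1}U^-_{w,>0}\subset B^-U^+_{\ge0}$.*

*Proof.* The product map $\mathbb R_{\ge0}^{\ell(w)}\to U^-$ of a reduced word is proper, because its composite with $\chi$ is proper. It sends the boundary of the orthant into smaller Bruhat cells. So $U^-_{w,>0}$ is closed in $U^-\cap B^+\dot wB^+$. The latter is identified with an open subset of $S_w\cong\mathbb R^{\ell(w)}$, so $U^-_{w,>0}$ is also open in it, by invariance of domain.

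For the second claim, induct on $\ell(w)$, the case $w=e$ being trivial. Write $w=s_iw'>w'$ and $h=y_i(t)h'$, with $t>0$ and $h'\in U^-_{w',>0}$.

If $s_iu>u$, then $u\le w'$ and $\dot u^{-1}h\in U^-\dot u^{-1}h'$, so induction applies.

Otherwise $u=s_iu'>u'$ with $u'\le w'$. A computation in $SL_2$ gives $\dot s_i^{-1}y_i(t)\in T\,y_i(\mathbb R)\,x_i(1/t)$. By (2.2) and induction,
$$\dot u^{-1}h\in B^-\dot u'^{-1}x_i(1/t)h'\subset B^-\dot u'^{-1}U^-_{w',>0}T_{>0}U^+_{\ge0}\subset B^-U^+_{\ge0}. \qquad ∎$$

**Lemma 4.2.** *The set $D_{a,b}$ is a piece of $R_{a,b}$. If $u_J\le a$ and ${}^Ju\le b$, then $D_{a,b}\subset\Omega_u$.*

*Proof.* By (2.1), a point of $C_b\cap\Omega_e$ is uniquely of the form $kgp_e$, with $k\in U_J^-$ and $g\in U^-\cap B^+\dot bB^+$. Put $h=k\pi(g)$. The point lies in $N^-hp_e$, so it belongs to $C^a$ exactly when $h\in B^+\dot aB^+$. Thus $(h,g)\mapsto h\pi(g)^{-1}gp_e$ is a homeomorphism
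$$(U_J^-\cap B^+\dot aB^+)\times(U^-\cap B^+\dot bB^+)\ \cong\ R_{a,b}\cap\Omega_e .$$
By Lemma 4.1 and its image under $\iota$, the set $D_{a,b}$ is a component of $R_{a,b}\cap\Omega_e$.

To see that it is a piece, suppose that points $h_n\pi(g_n)^{-1}g_np_e$ of $D_{a,b}$ converge to $x\in R_{a,b}$. We must show that $x\in\Omega_e$. By the first isomorphism in (2.1), the sequence $h_n\pi(g_n)^{-1}$ converges. Since $\pi(g_n)^{-1}\in U^-_{J,\ge0}$, we have $\chi(h_n)\le\chi(h_n\pi(g_n)^{-1})$. So the parameters of $h_n$ are bounded, and a subsequence of $h_n$ converges to some $h\in U_J^-$. By the second isomorphism in (2.1), $x\in N^-hp_e\subset\Omega_e$.

Next we claim that
$$U^+_{J,\ge0}\,D_{e,b}\subset D_{e,b}. \tag{4.1}$$
The left side lies in $C^e$ because $U_J^+\subset H^-$. By (2.2) it also lies in
$$U^+_{J,\ge0}U^-_{J,\ge0}S_b\subset U_J^-B^+S_b=C_b .$$
It is connected and contains the piece $D_{e,b}$, which proves (4.1).

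Finally let $z={}^Ju$. Apply Lemma 4.1 in $G_J$, then (4.1), then the image of Lemma 4.1 under $\iota$:
$$\dot u_J^{-1}D_{a,b}=\dot u_J^{-1}U^-_{a,>0}D_{e,b}\subset TU_J^-D_{e,b}\subset TU_J^-U^-_{b,<0}\,p_e\subset TU_J^-\Omega_z .$$
The last set equals $\Omega_z$, since $\dot z^{-1}U_J^-\dot z\subset U^-$. Hence $D_{a,b}\subset\dot u_J\Omega_z=\Omega_u$. ∎

**Proposition 4.3.** *Let $u,v,w\in W$ and $s=s_i$.*

- **(X1)** *$Y_{v,w}$ is a union of pieces.*
- **(X2)** *$c_u(Y_{v,w}\cap\Omega_u)=Y_{v,u}\times Y_{u,w}$.*
- **(X3)** *The function $\xi(\dot uyp_e)=\chi_i(y)$, $y\in U^-$, does not take both positive and negative values on $X\cap\Omega_u$.*
- **(X4)** *The union of the $Y_{u,b}$ with $bs\prec b$ is dense in $X\cap C^u$. The union of the $Y_{a,u}$ with $a\prec as$ is dense in $X\cap C_u$.*

*Proof.* The element $\pi(g)^{-1}g$ is unchanged when $g$ is multiplied on the left by an element of $U_J^-$. So $X$ is the closure of $\bigcup D_{a,b}$.

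Letting parameters tend to $0$ shows that $D_{a,b}\subset\overline{D_{a',b'}}$ when $a\le a'$ and $b\le b'$. Since $W_J$ and ${}^JW$ are directed under $\le$, the closures $\overline{D_{a,b}}$ form a directed family. Each is a union of pieces, by Lemmas 3.1 and 4.2. A Schubert variety meets only finitely many pieces, so its intersection with $\bigcup\overline{D_{a,b}}$ equals its intersection with a single member. This union is therefore closed, and
$$X=\bigcup\overline{D_{a,b}}.$$
This proves (X1).

By Lemma 4.2 we may restrict the union to pairs $(a,b)$ so large that $D_{a,b}\subset\Omega_u\cap\Omega_{us}$. Then (X2) follows from Lemma 3.1(2), directedness and (3.1).

The group $\ker\chi_i$ is normalized by $\dot s$, so $\xi$ does not vanish on $\Omega_u\cap\Omega_{us}$. It therefore has constant sign on the connected set $D_{a,b}$. Any two points of $X$ lie in a common $\overline{D_{a,b}}$, which gives (X3).

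If $as\prec a$, then $\ell_J(as)=-\ell(a)-1$, which forces $as\in W_J$ and $as>a$. If $b\prec bs$, then similarly $bs\in{}^JW$ and $bs>b$. So we may restrict the union further to pairs with $a\prec as$ and $bs\prec b$. Now (X4) follows from Lemma 3.1(2). ∎

## 5. Every stratum is a cell

**Lemma 5.1.** *Let $s=s_i$, $v\prec vs$ and $w\prec ws$. Then*
$$Y_{v,ws}\cong Y_{v,w}\times\mathbb R_{>0}\qquad\text{and}\qquad Y_{vs,ws}\cong Y_{v,w}.$$

*Proof.* Call a fibre of $\mathcal B\to\mathcal P_{\{i\}}$ a *line*; it is a copy of $\mathbb{RP}^1$. The line through $p_w$ is $\{p_w\}\cup\dot wx_i(\mathbb R)\dot sp_e$. The line through $p_v$ is $\dot vy_i(\mathbb R)p_e\cup\{p_{vs}\}$. Translating by $H^\pm$ and using (F2), we obtain:

- A line that meets $C_w\cup C_{ws}$ has one point in $C_w$ and all its other points in $C_{ws}$.
- A line that meets $C^v\cup C^{vs}$ has one point in $C^{vs}$ and all its other points in $C^v$.

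Let $\alpha:C_{ws}\to C_w$ and $\beta:C^v\to C^{vs}$ send a point to the corresponding exceptional point of its line.

The line through $x=\dot uyp_e\in\Omega_u$ consists of the points
$$\theta_tx=\dot u\,y\,y_i(t)\,p_e\qquad(t\in\mathbb R)$$
and the single point $\dot uy\dot sp_e\notin\Omega_u$. If $u=ws$ and $x\in C_{ws}$, this last point is $\alpha(x)$, because $C_{ws}\subset\Omega_{ws}$. Likewise, if $u=v$ and $x\in C^v$, it is $\beta(x)$. So $\alpha$ and $\beta$ are continuous. Moreover, the flow $\theta$ preserves $C_{ws}$ in the first case and $C^v$ in the second.

Take $u=v$. We have $\xi(\theta_tx)=\xi(x)+t$. By (X3), after replacing $(\xi,\theta_t)$ by $(-\xi,\theta_{-t})$ if necessary, we may assume that $\xi\ge0$ on $X\cap C^v$.

Let $x\in Y_{v,b}$, where $bs\prec b$. The path $\theta_tx$ lies in $R_{v,b}$ for all $t$ with at most one exception, at which it lies in $R_{v,bs}$. Consider the largest interval around $0$ on which the path stays in $R_{v,b}$. By (X1) the path stays in $X$ on this interval. Since $\xi\ge0$ there, the interval is bounded below. It is therefore $(t_0,\infty)$ for some $t_0<0$. As $X$ is closed,
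$$\theta_{t_0}x\in Y_{v,bs},\qquad\text{and}\qquad\theta_tx\in X\ \text{ for all }t\ge0. \tag{5.1}$$
By (X4) and continuity, the second assertion holds for every $x\in X\cap C^v$.

Consequently $(x,t)\mapsto\theta_tx$ maps $Y_{v,w}\times\mathbb R_{>0}$ into $Y_{v,ws}$. It is onto by (5.1) with $b=ws$. It has the continuous inverse
$$x\mapsto\bigl(\alpha(x),\ \xi(x)-\xi(\alpha(x))\bigr).$$
This proves the first claim.

Now take $u=ws$ and repeat the argument in $C_{ws}$, using the strata $Y_{a,ws}$ with $a\prec as$. It gives a bijection $Y_{vs,ws}\times\mathbb R_{>0}\to Y_{v,ws}$, again by motion along lines. Hence $Y_{v,w}$, $Y_{v,ws}$ and $Y_{vs,ws}$ meet exactly the same lines. So $\beta$ and $\alpha$ restrict to mutually inverse homeomorphisms between $Y_{v,w}$ and $Y_{vs,ws}$. ∎

**Proposition 5.2.** *If $v\preceq w$, then $Y_{v,w}\cong\mathbb R^{d(v,w)}$. In particular $Y_{v,w}$ is a single piece, and $Y_{a,b}=D_{a,b}$ for $a\in W_J$, $b\in{}^JW$.*

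*Proof.* Induct lexicographically on $(\ell({}^Jw),\ell(v))$.

Suppose that $w\notin W_J$. Choose $s$ with ${}^Jw\,s<{}^Jw$. Then $ws\prec w$ and ${}^J(ws)={}^Jw\,s$. Let $v'$ be the $\preceq$-smaller of $v$ and $vs$. By the lifting property, $v'\preceq ws$. Lemma 5.1 deduces the claim for $(v,w)$ from the claim for $(v',ws)$.

Suppose that $w\in W_J$. Then $v\in W_J$ and $w\le v$. If $v\ne e$, choose $s\in W_J$ with $vs<v$, so that $v\prec vs$. Let $w'\in W_J$ be the $\preceq$-larger of $w$ and $ws$. Then $vs\preceq w'$, and Lemma 5.1 deduces the claim for $(v,w)$ from the claim for $(vs,w')$.

The remaining case is $Y_{e,e}=\{p_e\}$. The last sentence of the proposition follows from (X1) and Lemma 4.2. ∎

## 6. The product structure

**Lemma 6.1.** *Let $R$ be the set of real points of an algebraic variety. Let $Y\subset R$ be Euclidean-open and $F\subset R$ Zariski closed. If $Y$ and $Y\setminus F$ are both homeomorphic to $\mathbb R^d$, then $Y\cap F=\emptyset$.*

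*Proof.* Put $Z=Y\cap F$ and consider the exact sequence, with coefficients in $\mathbb F_2$,
$$\cdots\to H^{BM}_k(Z)\to H^{BM}_k(Y)\to H^{BM}_k(Y\setminus Z)\to H^{BM}_{k-1}(Z)\to\cdots$$
The groups of $Y$ and of $Y\setminus Z$ vanish outside degree $d$. In degree $d$ they are generated by the fundamental classes, and restriction sends one to the other. So $H^{BM}_*(Z)=0$. Since $Z$ is open in $F$, (F4) forces $Z=\emptyset$. ∎

**Proof of parts 1 and 2 of the Main Theorem.** Let $v\preceq u\preceq w$. By Proposition 5.2, $Y_{v,w}$ is open in $R_{v,w}$ and homeomorphic to $\mathbb R^{d(v,w)}$. By (X2) and the same proposition,
$$Y_{v,w}\cap\Omega_u\ \cong\ Y_{v,u}\times Y_{u,w}\ \cong\ \mathbb R^{d(v,w)} .$$
Lemma 6.1 with $F=R_{v,w}\setminus\Omega_u$ gives $Y_{v,w}\subset\Omega_u$. Together with (X2), this is part 2.

Both factors have $p_u$ in their closure, so $Y_{v,u}$ and $Y_{u,w}$ lie in $\overline{Y_{v,w}}$. Applying this twice gives $Y_{v',w'}\subset\overline{Y_{v,w}}$ whenever $v\preceq v'\preceq w'\preceq w$. By (3.2), and since $X$ is closed, the closure contains nothing else. This completes part 1. ∎

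## 7. Regularity

**Lemma 7.1.** *A compact topological $n$-manifold $M$ with boundary $S^{n-1}$ and interior $\mathbb R^n$ is a closed ball.*

*Proof.* We may assume $n\ge1$. Choose a collar $\partial M\times[0,1]$ and put $M'=M\setminus(\partial M\times[0,\frac12))$. Shrinking the collar gives $M\cong M'$. Now $M'$ is a compact region in $\operatorname{int}M\cong\mathbb R^n$ whose frontier is the bicollared sphere $\partial M\times\{\frac12\}$. It is a ball by (F5). ∎

For $v\preceq w$ define
$$\Gamma_{v,w}=\overline{Y_{v,w}}\cap\Omega_v=\bigsqcup_{v\preceq u\preceq w}Y_{v,u},\qquad \Gamma'_{v,w}=\overline{Y_{v,w}}\cap\Omega_w=\bigsqcup_{v\preceq u\preceq w}Y_{u,w}.$$
The map $j(\dot vyp_e)=y\eta-\eta$ gives affine coordinates on $\Omega_v$ for the embedding $\mathcal B\subset\mathbb P(V)$. Since $\overline{Y_{v,w}}$ is compact, $j$ identifies $\Gamma_{v,w}$ with a closed subset of a finite-dimensional subspace of $V$. For $v\prec w$ put
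$$L_{v,w}=\{x\in\Gamma_{v,w}:\|j(x)\|=1\},\qquad L^\circ_{v,w}=L_{v,w}\cap Y_{v,w}.$$
The link $L_{v,w}=\bigsqcup_{v\prec u\preceq w}L^\circ_{v,u}$ is compact.

Let $\gamma:\mathbb R_{>0}\to T_{>0}$ be any one-parameter subgroup that contracts $C^v$ to $p_v$ as $t\to0$. For $x\in C^v\setminus\{p_v\}$, the function $\|j(\gamma(t)x)\|^2$ is a positive combination of positive powers of $t$. So each such orbit crosses the unit sphere exactly once. It follows that $\Gamma_{v,w}$ is the open cone over $L_{v,w}$ and that $L_{v,w}\cong(\Gamma_{v,w}\setminus\{p_v\})/\gamma$, compatibly with the strata.

Let $v\prec u\preceq w$. The product structure gives a $\gamma$-equivariant homeomorphism $\Gamma_{v,w}\cap\Omega_u\cong Y_{v,u}\times\Gamma_{u,w}$. Also $Y_{v,u}\cong L^\circ_{v,u}\times\mathbb R_{>0}$ equivariantly. Dividing by $\gamma$, we get
$$L_{v,w}\cap\Omega_u\cong L^\circ_{v,u}\times\Gamma_{u,w},\qquad\text{restricting to}\qquad L^\circ_{v,w}\cong L^\circ_{v,u}\times Y_{u,w}. \tag{7.1}$$

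**Proposition 7.2.** *Let $v\prec w$ and $d=d(v,w)$. Then $L_{v,w}$ is a regular CW complex homeomorphic to a closed $(d-1)$-ball, with interior $L^\circ_{v,w}$. Each of $\Gamma_{v,w}$ and $\Gamma'_{v,w}$ is homeomorphic to a closed half-space, with interior $Y_{v,w}$.*

*Proof.* Induct on $d$. The assertion about $\Gamma_{v,w}$ follows from the one about $L_{v,w}$ by taking cones.

If $d=1$, then $\gamma$ acts freely on $Y_{v,w}\cong\mathbb R$. Its orbits are open, so there is only one, and $L_{v,w}$ is a point.

Let $d>1$. Taking $u$ to cover $v$ in (7.1) gives $L^\circ_{v,w}\cong Y_{u,w}\cong\mathbb R^{d-1}$. The charts $\Omega_u$ with $v\prec u\preceq w$ cover $L_{v,w}$. So by (7.1) and induction, $L_{v,w}$ is a manifold with boundary whose interior is $L^\circ_{v,w}$.

Its boundary is $\bigsqcup_{v\prec u\prec w}L^\circ_{v,u}$. By induction this is a regular CW complex whose face poset is the open interval $(v,w)$. It is a sphere by (F2) and (F6), and Lemma 7.1 applies.

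For $\Gamma'_{v,w}$, use the same argument at $p_w$, reversing the order and exchanging the two factors of $c_u$. ∎

**Proof of 3(a).** Induct on $d=d(v,w)$, the case $d=0$ being trivial. The compact space $\overline{Y_{v,w}}$ is covered by the open sets
$$\overline{Y_{v,w}}\cap\Omega_u\cong\Gamma'_{v,u}\times\Gamma_{u,w}\qquad(v\preceq u\preceq w).$$
Each factor is a point or a half-space. So $\overline{Y_{v,w}}$ is a manifold with boundary, and its interior is $Y_{v,w}\cong\mathbb R^d$.

By induction, its boundary is a regular CW complex whose faces are the proper closed subintervals of $[v,w]$. These are the closed intervals contained in $[v,w)$ or in $(v,w]$. By (F6), the boundary is homeomorphic to the union of the order complexes of $[v,w)$ and $(v,w]$. This union is the suspension of the order complex of $(v,w)$, hence a $(d-1)$-sphere. Lemma 7.1 finishes the proof. ∎

**Proof of 3(b).** Take $J=\emptyset$. Then $Y_{e,u}=D_{e,u}=U^-_{u,<0}\,p_e$ for all $u$. Replacing $y$ by $\iota(y)$ changes the weight components of $y\eta$ only by signs. So $y\mapsto\iota(y)p_e$ identifies the link of the identity in $\overline{U^-_{w,>0}}$ with $L_{e,w}$, stratum by stratum. Apply Proposition 7.2. ∎

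## 8. Partial flag varieties are links

Fix $K\subset I$. Choose positive integers $d_i$ such that the matrix $\bigl(d_i\langle\alpha_i^\vee,\alpha_j\rangle\bigr)$ is symmetric. Add one node $0$ to $I$, with
$$\langle\alpha_i^\vee,\alpha_0\rangle=\begin{cases}0,&i\in K,\\-1,&i\in I\setminus K,\end{cases}\qquad\qquad\langle\alpha_0^\vee,\alpha_i\rangle=d_i\langle\alpha_i^\vee,\alpha_0\rangle .$$
The new Cartan matrix is symmetrizable. Let $\hat G$ be its group, with torus $\hat T$ and Weyl group $\hat W$. We may take $G$ to be the Levi subgroup of $\hat G$ of type $I$.

We apply the preceding sections to $\hat G$ with $J=I$. Thus $p_u$, $\Omega_u$, $N^\pm$, $C$, $R$, $D$, $Y$, $L$ and $\preceq$ now refer to $(\hat G,I)$, while $B^\pm$ and $U^\pm$ remain subgroups of $G$.

For $w\in W^K$ the root $ws_0\alpha_i$ is positive for every $i\in I$. Indeed, it equals $w\alpha_i$ if $i\in K$, and it has positive $\alpha_0$-coefficient otherwise. Hence $s_0w^{-1}\in{}^I\hat W$, and the map
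$$\nu:Q_K\to\hat W,\qquad\nu(v,w)=v\,s_0\,w^{-1}$$
is injective. We have $d(e,\nu(v,w))=\ell(w)-\ell(v)+1$. Taking $c=v^{-1}$ and $c=e$, respectively, in the definition of $\preceq$ gives
$$e\prec\nu(v,w)\preceq\nu(e,w). \tag{8.1}$$

**Theorem 8.1.** *For $(v,w)\in Q_K$ there is a homeomorphism $L_{e,\nu(v,w)}\cong\overline{\Pi^{>0}_{v,w}}$. Every cell of this link has the form $L^\circ_{e,\nu(v',w')}$ with $(v',w')\in Q_K$, and it is mapped onto $\Pi^{>0}_{v',w'}$.*

Together with Proposition 7.2, this proves 3(c).

*Proof.* **Step 1: the cone over $\mathcal P_K$.** Write $y_0(t)=\exp(tf)$, where $f$ is the Chevalley generator. Under the adjoint action of $G$, the vector $f$ is a highest weight vector of weight $-\alpha_0$, and the stabilizer of its line is $P_K$. So $gP_K\mapsto[\operatorname{Ad}(g)f]$ is a continuous injection of $\mathcal P_K$ into a projective space. Put
$$\psi(g,t)=g\,y_0(t)\,g^{-1}p_e\ \in\ N^-p_e=C^e\qquad(g\in G,\ t\in\mathbb R).$$
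This point depends only on the vector $t\operatorname{Ad}(g)f$.

Choose $\omega\in\operatorname{Lie}\hat T$ with $\alpha_0(\omega)=1$ and $\alpha_i(\omega)=0$ for $i\in I$. Define a continuous map $\mu$ on $C^e$ by $\mu(np_e)=\operatorname{Ad}(n)\omega-\omega$ for $n\in N^-$. Since $G$ centralizes $\omega$,
$$\mu(\psi(g,t))=t\operatorname{Ad}(g)f .$$
Thus $\mu$ identifies $E=\{\psi(g,t):t\neq0\}$ with the punctured affine cone over $\mathcal P_K$. Let $q:E\to\mathcal P_K$ be the projection $\psi(g,t)\mapsto gP_K$.

A Schubert variety $\Sigma\subset\mathcal P_K$ is the image of a compact set $M\subset G$, for example a product of circle groups along a reduced word. The map $\mu\circ\psi$ is proper on $M\times\mathbb R$. It follows that $q^{-1}(\Sigma)\cup\{p_e\}$ is closed in $C^e$ and that $\mu$ maps it homeomorphically onto the affine cone over $\Sigma$. In particular, $q$ is an $\mathbb R^\times$-bundle over $\Sigma$.

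The one-parameter subgroup $\gamma(t)=\exp(-(\log t)\,\omega)$ contracts $C^e$ to $p_e$ and acts on this bundle by scaling. So the points of $q^{-1}(\Sigma)$ with $\|j\|=1$ form a double cover of $\Sigma$.

**Step 2: the strata.** We claim that
$$q^{-1}(\Pi_{v,w})=E\cap R_{e,\nu(v,w)}. \tag{8.2}$$
A point of $\Pi_{v,w}$ has a representative $g\in U^+\dot w\cap B^-\dot vB^+$, and then $g^{-1}p_e=p_{w^{-1}}$. For $t\ne0$ we have $y_0(t)\in x_0(\mathbb R)\,\dot s_0\,\hat T\,x_0(\mathbb R)$. The group $x_0(\mathbb R)$ fixes $p_{w^{-1}}$, because $w\alpha_0>0$. The group $B^+$ fixes $p_{s_0w^{-1}}$, because $s_0w^{-1}\in{}^I\hat W$. Therefore
$$\psi(g,t)\in g\,x_0(\mathbb R)\,p_{s_0w^{-1}}\subset N^+g\,p_{s_0w^{-1}}\subset N^+B^-\dot v\,p_{s_0w^{-1}}=C_{\nu(v,w)} .$$
This proves the inclusion $\subset$ in (8.2). Equality follows because the $\Pi_{v,w}$ partition $\mathcal P_K$ and $\nu$ is injective.

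**Step 3: positivity.** Let $w\in W^K$. The negative unipotent cell of $\hat G$ indexed by $s_0w^{-1}$ consists of the elements $g=y_0(t)h^{-1}$ with $t<0$ and $h\in U^-_{w,>0}$. For these, $\pi(g)^{-1}g=h\,y_0(t)\,h^{-1}$. So
$$Y_{e,\nu(e,w)}=D_{e,s_0w^{-1}}=\{\psi(h,t):h\in U^-_{w,>0},\ t<0\}.$$
Taking closures, and using Step 1 and the compactness of the link, we get
$$L_{e,\nu(e,w)}\subset E,\qquad q(L_{e,\nu(e,w)})=\overline{U^-_{w,>0}P_K/P_K}. \tag{8.3}$$

Let $\Lambda=\bigcup_{w\in W^K}L_{e,\nu(e,w)}$. By (8.1) and (8.2), the cells of $\Lambda$ are exactly the sets
$$L^\circ_{e,\nu(v,w)}=\Lambda\cap q^{-1}(\Pi_{v,w}),\qquad(v,w)\in Q_K .$$
Hence $q(\Lambda)$ meets the Schubert variety indexed by $w\in W^K$ in the compact set $\bigcup_{w'\le w}q(L_{e,\nu(e,w')})$, where $w'$ runs over $W^K$. So $q(\Lambda)$ is closed, and by (8.3) it equals $\mathcal P_{K,\ge0}$. Thus $q$ maps $L^\circ_{e,\nu(v,w)}$ onto $\Pi^{>0}_{v,w}$.

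The double cover of Step 1 is trivial over the Schubert cell containing $\Pi_{v,w}$. The connected set $L^\circ_{e,\nu(v,w)}$ lies in one sheet, so $q$ is injective on it, and hence on all of $\Lambda$. A continuous injection of the compact set $L_{e,\nu(v,w)}$ is a homeomorphism onto its image. That image is $\overline{\Pi^{>0}_{v,w}}$, since $L^\circ_{e,\nu(v,w)}$ is dense in the link. ∎

This completes the proof of the Main Theorem.

**Remark 8.2.** Theorem 8.1 also gives the usual closure order on $Q_K$. By definition, $\nu(v',w')\preceq\nu(v,w)$ means that $v\le v'r$ and $w's_0r\le ws_0$ for some $r\in W$. By the subword property and the uniqueness of parabolic factorization, the second condition says that $r\in W_K$ and $w'r\le w$.

Moreover, $\nu(w,w)$ covers $e$, so (7.1) gives $\Pi^{>0}_{v,w}\cong Y_{\nu(w,w),\nu(v,w)}$. Thus every positive cell of $\mathcal P_K$ is identified with a positive twisted Richardson cell of $\hat G$.
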